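\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\T}{\mathbb{T}^d}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Convergence to global equilibrium for the semiconductor Boltzmann--Poisson system with arbitrary initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the semiconductor Boltzmann equation with Pauli blocking, coupled to the Poisson equation, for positions in a torus and wave vectors in the Brillouin zone. We show that every weak solution converges exponentially fast in $L^2$ to the Fermi--Dirac equilibrium. The only condition on the initial datum is $0\le f_0\le 1$, the repulsive coupling may be arbitrarily strong, and the explicit rate depends on the datum only through its mass. Earlier non-perturbative rates required a prescribed potential and a datum trapped between two equilibria. The scattering kernel may be a measure with a spectral gap, and several bands and electron--electron collisions are allowed. The condition on the band energy is shown to be necessary. For the parabolic band we remove the lower bound on the datum and allow a weak coupling. The proof builds a Lyapunov functional from a fractional linear transform of the solution, which remains regular at empty and at saturated states.
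\end{abstract}

{\small\textbf{Keywords:} Boltzmann--Poisson system, semiconductors, Pauli exclusion principle, large data, hypocoercivity, Lyapunov functional.}

\tableofcontents

\section{Introduction}

The electrons of a semiconductor move in an electric field which they partly create themselves, and they are scattered by the crystal and by each other. At the semi-classical level their distribution function $f(t,x,k)$ solves the Boltzmann--Poisson system \cite{Jun,MRS,Pou}. In scaled variables it reads
\begin{equation}\label{Eq}
\begin{cases}
\partial_t f+\nabla_k\E(k)\cdot\nabla_x f-\nabla_x V\cdot\nabla_k f=Q(f),\qquad f(0,x,k)=f_0(x,k),\\[2pt]
V=V_e+\kappa U,\qquad -\Delta_x U=\rho-\int_{\T}\rho\,dx,\qquad \int_{\T}U\,dx=0,\qquad \rho=\int_B f\,dk.
\end{cases}
\end{equation}
Here $t\ge0$ is the time, $x\in\T=\R^d/\mathbb{Z}^d$ with $d\ge1$ is the position, $k\in B$ is the wave vector, and $\E$ is the band energy. The given potential $V_e(x)$ accounts for external fields and doping. The potential $U=U[f]$ is generated by the electrons, and $\kappa\ge0$ measures the strength of their repulsion. We consider two kinds of band structure.
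\begin{itemize}
\item[(B)] \emph{Brillouin zone:} $B$ is a disjoint union of finitely many copies of a flat $d$-dimensional torus, one for each band, and $\E\in C^2(B)$.
\item[(P)] \emph{Parabolic band approximation:} $B=\R^d$, and $\E$ is a quadratic polynomial with positive definite Hessian.
\end{itemize}
Adding a constant to $\E$, we assume that $M:=e^{-\E}$ has integral one. We write
$$v:=\nabla_k\E,\qquad \av{\varphi}:=\int_B\varphi M\,dk,\qquad F(s):=\frac1{1+e^{s}}.$$
The collision operator is $Q=Q_1+Q_2$, where
\begin{align*}
Q_1(f)&=\int_B\big(M(1-f)f'-M'(1-f')f\big)\,\sigma(x,k,dk'),\\
Q_2(f)&=\int_{B^3}\big(f'f'_*(1-f)(1-f_*)-ff_*(1-f')(1-f'_*)\big)\,\omega(x,k,dk_*dk'dk'_*).
\end{align*}
Primes and stars indicate evaluation at $k'$, $k_*$ and $k'_*$. The operator $Q_1$ models scattering by the crystal. The operator $Q_2$, which may be zero, models collisions between electrons.

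The system preserves the Pauli bounds $0\le f\le1$ and the \emph{mass} $\bar\rho:=\int_{\T}\int_Bf_0\,dkdx$. For each $\bar\rho\in(0,|B|)$ it has one \emph{global equilibrium} of Fermi--Dirac type with this mass (Lemma \ref{lem:equil}),
\begin{equation}\label{finf}
f_\infty=F(\E+V_\infty-\mu_\infty),\qquad V_\infty=V_e+\kappa U_\infty,\qquad U_\infty=U[f_\infty],\qquad \mu_\infty\in\R.
\end{equation}
The \emph{relative entropy}, in which we include the field energy,
\begin{equation}\label{H}
\mathrm H(f|f_\infty):=\int_{\T}\!\int_B\Big(f\log\frac f{f_\infty}+(1-f)\log\frac{1-f}{1-f_\infty}\Big)dkdx+\frac\kappa2\int_{\T}|\nabla_x(U-U_\infty)|^2dx,
\end{equation}
does not increase in time. Its dissipation, however, vanishes on every \emph{local equilibrium} $F(\E(k)-\mu(t,x))$. A rate of convergence to $f_\infty$ must therefore come from the joint action of collisions and transport. This is the subject of hypocoercivity \cite{DMS,Her,Vil}.

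The known rates for this model concern the case $\kappa=0$, $Q_2=0$. For the parabolic band without potential, Neumann and Schmeiser \cite{NS} proved algebraic decay under uniform regularity bounds, and Mouhot and Neumann \cite{MN} proved exponential decay near equilibrium. Pirner and Toshpulatov \cite{PT} obtained exponential decay for data lying between two equilibria. The work closest to ours is that of Toshpulatov \cite{Tos}. It proves exponential decay for one band of type (B) or (P), a smooth prescribed potential, and a smooth kernel bounded above and below by positive constants. It assumes that the matrix $\av{\nabla_k^2\E}$ is positive definite and that
\begin{equation}\label{trap}
F(\E+V_e-\mu_1)\le f_0\le F(\E+V_e-\mu_2).
\end{equation}
Non-smooth kernels, collisions between particles, and electron--hole systems are left open there.

Two-sided bounds of this kind also underlie the non-perturbative results for related nonlinear models \cite{APT,FPS}. Carrillo, Koo and Song \cite{CKS} replace them, for nonlinear kinetic Fokker--Planck equations, by a priori bounds on macroscopic quantities, including a positive lower bound on the density. With a self-consistent field, convergence to a steady state was proved in one dimension by Carpio, Cebri\'an and Mustieles \cite{CCM}. For the Vlasov--Poisson--Fokker--Planck system, exponential rates were obtained for weak coupling \cite{HT} and after linearization \cite{ADLT}.

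Condition \eqref{trap} has two drawbacks. It excludes empty and fully occupied states, and thus depleted regions and zero-temperature data. Moreover, it is propagated by a comparison principle which needs a potential independent of time, so it gives no uniform control when $\kappa>0$. In this paper we remove \eqref{trap} altogether in case (B), and we treat every $\kappa\ge0$. The main tool is the new unknown
\begin{equation}\label{g}
g:=\frac{f}{f+(1-f)m}\in[0,1],\qquad m:=e^{\mu_\infty-\E(k)-V(t,x)},
\end{equation}
defined with the \emph{current} potential $V$. It is a bounded function of the ratio $f/((1-f)m)$ which appears in the entropy dissipation \cite{NS,Tos}. It is independent of $k$ exactly at local equilibria, and in case (B) it is a bi-Lipschitz function of $f$ on the whole interval $[0,1]$. Our Lyapunov functional is
\begin{equation}\label{E}
\mathrm E(f):=\mathrm H(f|f_\infty)+\delta\int_{\T}\nabla_x\phi\cdot\av{vg}\,dx,\qquad
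-\mathrm{div}_x(A\nabla_x\phi)=\av g-\int_{\T}\av g\,dx,
\end{equation}
where $\delta>0$ is small and
$$A:=\av{\nabla_k^2\E}=\av{v\otimes v}.$$
The form of the corrector comes from the linear theory \cite{DMS,Her}. The use of a nonlinear flux together with the matrix $A$ is taken from \cite{Tos}. There the flux is $\av{v\log\frac f{1-f}}$, which is singular at $f=0$ and $f=1$, and $\phi$ is generated by $\rho-\rho_\infty$.

Two observations let us handle the self-consistent field without smallness. First, the coupling adds only the source $g(1-g)\partial_tV$ to the equation for $g$, and $\partial_tV$ is controlled by the entropy dissipation. Second, since the interaction is repulsive, the distance of $g$ from the constants controls $f-f_\infty$.

Section 2 contains the statements. Solutions and equilibria are constructed in Section 3. Section 4 treats the entropy and its dissipation in terms of $g$, and Section 5 compares $f$ with its projections onto equilibria. The Lyapunov functional is analysed in Section 6, where the main results are proved.

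\section{Main results}

We use the following assumptions.
\begin{itemize}
\item[(A1)] $\kappa\ge0$ and $V_e\in W^{2,p}(\T)$, where $p:=d+1$.
\item[(A2)] $\sigma$ and $\omega$ are non-negative Borel kernels, and for all $(x,k)$
$$\int_BM'\sigma(x,k,dk')\le\sigma_+,\qquad \omega(x,k,B^3)\le\sigma_+ .$$
For each $x$, the measure $\sigma(x,k,dk')dk$ is symmetric in $(k,k')$. The measure $\omega(x,k,\cdot)\,dk$ is carried by the set $\{\E+\E_*=\E'+\E'_*\}$. It is invariant under the maps sending $(k,k_*,k',k'_*)$ to $(k_*,k,k'_*,k')$ and to $(k',k'_*,k,k_*)$. In case (P), $\omega=0$.
\item[(A3)] There is $\sigma_->0$ such that, for all $x$ and all bounded Borel functions $\varphi$ on $B$,
$$\frac12\int_B\int_B(\varphi-\varphi')^2MM'\,\sigma(x,k,dk')\,dk\ \ge\ \sigma_-\big\langle(\varphi-\av\varphi)^2\big\rangle .$$
\end{itemize}
Let $\K_L$ be the set of measurable functions on $\T\times B$ with $0\le f\le\min\{1,LM\}$. In case (B) we always take $L=1/\min M$, so that $f\in\K_L$ just means $0\le f\le1$. A \emph{solution} is a distributional solution of \eqref{Eq} which is continuous in time with values in $L^1(\T\times B)$, and which stays in some $\K_L$ on each bounded time interval. We use the norm
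$$\|h\|^2:=\int_{\T}\int_Bh^2e^{\E}\,dkdx,$$
which in case (B) is equivalent to the $L^2$ norm.

\begin{theorem}\label{main}
Consider case {\rm(B)} and assume {\rm(A1)} and {\rm(A2)}. For every measurable $f_0$ with $0\le f_0\le1$, system \eqref{Eq} has a global solution, which is unique if $\kappa=0$. Let $\bar\rho\in(0,|B|)$.
\begin{itemize}
\item[\rm(i)] If {\rm(A3)} holds and $A$ is positive definite, then every solution of mass $\bar\rho$ satisfies
\begin{equation}\label{decay}
\|f(t)-f_\infty\|^2\le c\,e^{-2\lambda t}\|f_0-f_\infty\|^2,\qquad
\mathrm H(f(t)|f_\infty)\le3e^{-2\lambda t}\,\mathrm H(f_0|f_\infty)
\end{equation}
for all $t\ge0$, with
\begin{equation}\label{rate}
\lambda=\lambda_0\,\frac{\sigma_-}{1+\sigma_-\sigma_+}.
\end{equation}
The constants $c,\lambda_0>0$ are explicitly computable and depend only on $d$, $B$, $\E$, $\|V_e\|_{W^{1,\infty}}$, $\kappa$ and $\bar\rho$.
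\item[\rm(ii)] If $A$ is singular, no uniform decay holds: there is $\eta>0$ such that, for each $t\ge0$, some solution of mass $\bar\rho$ satisfies $\|f(t)-f_\infty\|\ge\eta$.
\end{itemize}
\end{theorem}

The two excluded masses correspond to the stationary solutions $f\equiv0$ and $f\equiv1$. For the parabolic band, $A$ is always positive definite, and we have the following result.

\begin{theorem}\label{parab}
Consider case {\rm(P)}, assume {\rm(A1)--(A3)}, and let $\mu_2\in\R$, $\bar\rho>0$ and $\kappa_0\ge\kappa$. There are explicitly computable constants $c,\lambda_0,\eps_0>0$, depending only on $d$, $\E$, $\|V_e\|_{W^{1,\infty}}$, $\kappa_0$, $\bar\rho$ and $\mu_2$, with the following property. Let $\lambda$ be given by \eqref{rate}. If $f_0$ has mass $\bar\rho$ and
$$0\le f_0\le F(\E-\mu_2),\qquad \kappa\,\|f_0-f_\infty\|^{2/(d+1)}\le\eps_0\lambda,$$
then \eqref{Eq} has a global solution satisfying \eqref{decay}. For $\kappa=0$ the second condition is void and the solution is unique.
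\end{theorem}

A symmetric kernel $\sigma(x,k,k')dk'$ with $\sigma_-\le\sigma\le\sigma_+$ satisfies (A2) and (A3). Hence the decay estimate of \cite[Theorem 2.1]{Tos} is contained in the case $\kappa=0$, $\omega=0$ of these two theorems.

Condition (A3) asks for neither a density nor a pointwise lower bound. For one band and $d\ge2$ it holds, for instance, if $\sigma(x,k,\cdot)$ is the uniform probability measure on a small sphere of fixed radius centred at $k$. Indeed, the Fourier coefficients of this measure at non-zero frequencies stay away from $1$, and $M$ is bounded above and below. Condition (A3) also persists when further kernels obeying (A2) are added, such as measures carried by energy shells.

Electron--hole systems correspond to two bands, $B=B_c\sqcup B_v$, with electron distribution $f_n=f|_{B_c}$ and hole distribution $f_h=1-f|_{B_v}$. For $k\in B_c$ and $k'\in B_v$ the integrand of $Q_1$ is the generation--recombination term $M(1-f_n)(1-f_h')-M'f_nf_h'$, cf.\ \cite{Pou}. Under (A2) and (A3), Theorem \ref{main} thus covers all three extensions mentioned in the introduction.

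The rate \eqref{rate} is uniform in the diffusive scaling. If $\partial_tf$ and $Q$ are replaced by $\eps\partial_tf$ and $Q/\eps$, it becomes $\lambda_0\sigma_-/(\eps^2+\sigma_-\sigma_+)$, and $c$ is unchanged.

Some questions are not settled here. For $\kappa>0$ we do not prove uniqueness, although Theorem \ref{main} applies to all solutions. The parabolic band with both large data and strong coupling is not covered. Finally, (A3) fails if the only scattering is elastic or by phonons of a single frequency, since suitable periodic functions of $\E$ then annihilate its left-hand side, cf.\ \cite{Maj}.

\section{Existence and uniqueness}

From now on (A1) and (A2) are in force. We write $\iint$ for the integral over $\T\times B$, and $\|\cdot\|_q$ for the norm of $L^q(\T)$. We abbreviate the two kernels by $d\sigma$ and $d\omega$.

\begin{lemma}\label{lem:equil}
Let $\bar\rho\in(0,|B|)$, and define $s_0$ by $\int_BF(\E-s_0)dk=\bar\rho$. There is exactly one function of the form \eqref{finf} with mass $\bar\rho$ and bounded $V_\infty$. It satisfies
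$$\|V_\infty-\mu_\infty\|_\infty\le|s_0|+2\|V_e\|_\infty .$$
\end{lemma}

\begin{proof}
The function $n(s):=\int_BF(\E-s)dk$ is a smooth increasing bijection from $\R$ onto $(0,|B|)$. In terms of $W=\kappa U_\infty-\mu_\infty$ we have to solve
$$-\Delta W=\kappa\big(n(-V_e-W)-\bar\rho\big),\qquad\int_{\T}n(-V_e-W)\,dx=\bar\rho .$$
The constants $W_\pm:=-s_0\pm\|V_e\|_\infty$ satisfy $n(-V_e-W_+)\le\bar\rho\le n(-V_e-W_-)$. If $\kappa=0$, the intermediate value theorem gives a constant solution in $[W_-,W_+]$. If $\kappa>0$, then $W_-$ is a subsolution and $W_+$ a supersolution of the first equation. Monotone iteration gives a solution between them, and integration over $\T$ gives the second equation.

If $W_1$ and $W_2$ are two solutions, we test the difference of their equations with $W_1-W_2$. Since $n$ is increasing, $W_1-W_2$ is constant. The mass condition forces this constant to vanish.
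\end{proof}

We next collect the properties of $Q$ that we need. Write $Q(h)=(1-h)\mathcal A(h)-h\mathcal B(h)$ with
\begin{align*}
\mathcal A(h)&:=M\int_B h'\,d\sigma+\int_{B^3}h'h'_*(1-h_*)\,d\omega,\\
\mathcal B(h)&:=\int_B M'(1-h')\,d\sigma+\int_{B^3}h_*(1-h')(1-h'_*)\,d\omega .
\end{align*}
By the symmetries in (A2), the $k'$-marginal of $M\,d\sigma dk$ and all four marginals of $d\omega dk$ are bounded by $\sigma_+$ times Lebesgue measure. Hence $\mathcal A$ and $\mathcal B$ are well defined on functions given almost everywhere. On $\K_L$ they satisfy $0\le\mathcal A\le CM$, $0\le\mathcal B\le C$ and
\begin{equation}\label{Lip}
\|\mathcal A(h_1)-\mathcal A(h_2)\|_{L^1}+\|M(\mathcal B(h_1)-\mathcal B(h_2))\|_{L^1}\le C\|h_1-h_2\|_{L^1}.
\end{equation}
In particular, $|Q(h)|\le CM$ and $Q$ is Lipschitz on $\K_L$ for the $L^1$ norm.

The symmetries also give $\int_BQ(h)dk=0$. Therefore a $\K_L$-valued solution of the kinetic equation, for any bounded force, satisfies
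$$\partial_t\rho+\mathrm{div}_xj=0,\qquad\Delta_x\partial_tU=\mathrm{div}_xj,\qquad\text{where } j:=\int_Bvf\,dk,\quad U=U[f].$$
We have $0\le\rho\le L$ and $|j|\le L\av{|v|}$. Elliptic $L^p$ estimates \cite{GT} and the embedding $W^{1,p}\subset L^\infty$ yield a constant $C_R$, depending only on $d$ and $\av{|v|}$, such that
\begin{equation}\label{ell}
\begin{gathered}
\|U\|_{W^{1,\infty}}+\|U\|_{W^{2,p}}+\|\partial_tU\|_\infty\le C_RL,\\
\|\partial_tU\|_\infty\le C_R\|j\|_p,\qquad\|\partial_tU\|_2\le\|\nabla_x\partial_tU\|_2\le\|j\|_2 .
\end{gathered}
\end{equation}

Let now $V\in L^\infty(0,\tau;W^{2,p})$ be Lipschitz in $(t,x)$, and put
$$\mathcal T:=\partial_t+v\cdot\nabla_x-\nabla_xV\cdot\nabla_k .$$
The underlying vector field is divergence free, belongs to $L^\infty_tW^{1,1}_{\rm loc}$, and grows at most linearly. We use three facts from the theory of DiPerna and Lions \cite[Section II]{DL}.
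\begin{itemize}
\item[(T1)] Let $0\le b\in L^\infty$, $q\in L^\infty_t(L^1\cap L^\infty)$ and $h_0\in L^1\cap L^\infty$. Then $\mathcal Th+bh=q$, $h(0)=h_0$, has a unique bounded solution. It lies in $C([0,\tau];L^1)$, it is non-negative if $q$ and $h_0$ are, and $\|h(t)\|_{L^1}\le\|h_0\|_{L^1}+\int_0^t\|q\|_{L^1}ds$.
\item[(T2)] Let $b=0$ and fix $q$ and $h_0$. If $V_n$ are potentials as above and $\nabla_xV_n\to\nabla_xV$ uniformly, then the solutions converge in $C([0,\tau];L^1)$. (No mass escapes to $|k|=\infty$, because the forces are uniformly bounded.)
\item[(T3)] If $h_1,h_2$ are bounded, $\mathcal Th_1,\mathcal Th_2\in L^1_{\rm loc}$, and $\Phi$ is $C^1$, then $\mathcal T\Phi(h_1,h_2)=\partial_1\Phi\,\mathcal Th_1+\partial_2\Phi\,\mathcal Th_2$. This follows from the commutator lemma \cite[Lemma II.1]{DL}.
\end{itemize}

\begin{theorem}\label{exist}
Let $f_0\in\K_L$ and $V_0:=V_e+\kappa U[f_0]$. In case {\rm(P)} suppose in addition that, for some $\theta\in\R$,
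\begin{equation}\label{restart}
f_0\le F(\E+V_0-\theta),\qquad L\ge e^{\theta+2-\min V_0}.
\end{equation}
Then \eqref{Eq} has a $\K_L$-valued solution on $[0,\tau]$, where $\tau:=(1+\kappa C_RL)^{-1}$. In case {\rm(P)} it satisfies
\begin{equation}\label{barrier}
f(t)\le F\big(\E+V(t)-\theta-\Theta(t)\big),\qquad\Theta(t):=\int_0^t\|\partial_sV\|_\infty\,ds .
\end{equation}
If $\kappa=0$, solutions are unique on every time interval.
\end{theorem}

\begin{proof}
Let $\mathcal U$ be the set of $U\in C([0,\tau];C^1(\T))$ such that
$$U(0)=U[f_0],\qquad\|U(t)\|_{W^{2,p}}\le C_RL,\qquad\|U(t)-U(s)\|_\infty\le C_RL|t-s|$$
for all $s,t$. This set is non-empty and convex. It is compact by the Arzel\`a--Ascoli theorem, since $p>d$.

Fix $U\in\mathcal U$ and let $V=V_e+\kappa U$. We first solve the kinetic equation with this potential, using the iteration of \cite[Section 3]{Tos}. In case (B) let $f_+:=1$. In case (P) let $f_+$ be the right-hand side of the inequality in \eqref{barrier}. Since $|V-V_0|\le\Theta\le1$, condition \eqref{restart} gives $f_+(t)\in\K_L$. In both cases
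$$\mathcal Tf_+=f_+(1-f_+)\big(\|\partial_tV\|_\infty-\partial_tV\big)\ge0 .$$
For $h\in C([0,\tau];L^1)$ with $0\le h\le f_+$, let $\Gamma h$ be the solution of
$$\big(\mathcal T+\mathcal A(h)+\mathcal B(h)\big)\Gamma h=\mathcal A(h),\qquad\Gamma h(0)=f_0 .$$
Then
$$\big(\mathcal T+\mathcal A(h)+\mathcal B(h)\big)(f_+-\Gamma h)\ge f_+\mathcal B(h)-(1-f_+)\mathcal A(h)\ge0 .$$
In case (B) the last inequality is clear. In case (P) it holds because $\mathcal A$ is increasing, $\mathcal B$ is decreasing and $Q(f_+)=0$. By (T1), $0\le\Gamma h\le f_+$.

The difference $\Gamma h_1-\Gamma h_2$ solves the linear equation with absorption coefficient $\mathcal A(h_1)+\mathcal B(h_1)$, zero initial datum, and source
$$(1-\Gamma h_2)\big(\mathcal A(h_1)-\mathcal A(h_2)\big)-\Gamma h_2\,\big(\mathcal B(h_1)-\mathcal B(h_2)\big).$$
By \eqref{Lip} and (T1), $\|(\Gamma h_1-\Gamma h_2)(t)\|_{L^1}\le C\int_0^t\|h_1-h_2\|_{L^1}ds$. A power of $\Gamma$ is therefore a contraction. The fixed point $f_U$ solves $\mathcal Tf_U=Q(f_U)$ and satisfies $0\le f_U\le f_+$.

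By \eqref{ell}, the map $U\mapsto U[f_U]$ sends $\mathcal U$ into itself. To prove that it is continuous, let $U_n\to U$ in $\mathcal U$, with transport operators $\mathcal T_n$. Let $h_n$ solve $\mathcal T_nh_n=Q(f_U)$, $h_n(0)=f_0$. By (T2), $h_n\to f_U$ in $C([0,\tau];L^1)$. By (T1),
$$\|(f_{U_n}-h_n)(t)\|_{L^1}\le C\int_0^t\|f_{U_n}-f_U\|_{L^1}\,ds .$$
Gr\"onwall's lemma gives $f_{U_n}\to f_U$ in $C([0,\tau];L^1)$. Thus $U[f_{U_n}]\to U[f_U]$ in distributions, and by compactness in $\mathcal U$. Schauder's theorem provides a fixed point, and the corresponding $f_U$ solves \eqref{Eq}.

If $\kappa=0$, two solutions share the operator $\mathcal T$. They coincide by (T1), the Lipschitz property of $Q$, and Gr\"onwall's lemma.
\end{proof}

\section{Relative entropy}

From here up to and including Proposition \ref{prop}, $f$ is \emph{any} $\K_L$-valued solution on an interval $[0,T]$, with mass $\bar\rho\in(0,|B|)$. We write $a\lesssim b$ if $a\le Cb$ with an explicitly computable $C$ that depends only on
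\begin{equation}\label{dep}
d,\quad B,\quad\E,\quad\|V_e\|_{W^{1,\infty}},\quad\bar\rho,\quad L,\quad\text{and an upper bound for }\kappa .
\end{equation}
In particular, $C$ does not depend on $T$, on the kernels, or on $\sigma_\pm$. We write $a\simeq b$ if $a\lesssim b\lesssim a$, and we put $\|\varphi\|_M^2:=\iint\varphi^2M$.

Let $g$ and $m$ be as in \eqref{g}, and define
$$N:=f+(1-f)m,\qquad m_\infty:=e^{\mu_\infty-V_\infty}M=\frac{f_\infty}{1-f_\infty}.$$
Lemma \ref{lem:equil} and \eqref{ell} give $|V_\infty-\mu_\infty|+|V-\mu_\infty|+|\nabla_xV|\lesssim1$. Since $M$ is bounded and $\min\{1,m\}\le N\le LM+m$, we obtain
\begin{equation}\label{comp}
m\simeq m_\infty\simeq N\simeq f_\infty\simeq f_\infty(1-f_\infty)\simeq M .
\end{equation}
No lower bound on $f$ or on $1-f$ is used here.

\begin{lemma}
In the sense of distributions,
\begin{equation}\label{geq}
\mathcal Tg=S:=\frac m{N^2}\,Q(f)+g(1-g)\,\partial_tV .
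\end{equation}
Moreover, with $\alpha:=g'g'_*(1-g)(1-g_*)$ and $\beta:=gg_*(1-g')(1-g'_*)$,
\begin{equation}\label{Qg}
Q_1(f)=\int_Bw_1\,(g'-g)\,d\sigma,\qquad Q_2(f)=\int_{B^3}w_2\,(\alpha-\beta)\,d\omega .
\end{equation}
The weights are invariant under the symmetries in {\rm(A2)}. They satisfy $w_1\simeq MM'$ and, in case {\rm(B)}, $w_2\simeq1$.
\end{lemma}

\begin{proof}
We have $g=G(f,m)$, where $G(y,m):=y/(y+(1-y)m)$ is smooth on $[0,1]\times(0,\infty)$. A direct computation gives
\begin{equation}\label{dG}
\partial_yG=\frac m{(y+(1-y)m)^2},\qquad m\,\partial_mG=-G(1-G),\qquad\mathcal Tm=-m\,\partial_tV .
\end{equation}
Thus \eqref{geq} follows from (T3). Next we insert $f=gN$ and $(1-f)m=(1-g)N$ into $Q$, and we use that $mm_*=m'm'_*$ on the set carrying $\omega$. This gives \eqref{Qg} with
$$w_1=e^{V-\mu_\infty}NN',\qquad w_2=\frac{NN_*N'N'_*}{mm_*}.$$
The bounds on the weights follow from \eqref{comp}.
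\end{proof}

In place of the full entropy dissipation we work with the quadratic functional
$$\D(f):=\iint\!\int_Bw_1(g-g')^2\,d\sigma+\frac14\iint\!\int_{B^3}w_2(\alpha-\beta)^2\,d\omega .$$

\begin{lemma}
For all $0\le s\le t\le T$,
\begin{equation}\label{Hthm}
\mathrm H(f(t)|f_\infty)+\int_s^t\D(f)\,dt'\le\mathrm H(f(s)|f_\infty).
\end{equation}
\end{lemma}

\begin{proof}
Since $f$ may take the values $0$ and $1$, we regularize the logarithm. For $0\le\eps\le\frac12$ let
$$\chi_\eps(z):=\log\frac{z+\eps}{1-z+\eps},\qquad\zeta_\eps(z):=z(1-z)\,\partial_z\chi_\eps(z),\qquad\Phi_\eps(f,m):=\int_0^f\chi_\eps(G(y,m))\,dy .$$
For $\eps>0$, (T3) and \eqref{dG} give
\begin{equation}\label{Phi}
\mathcal T\Phi_\eps(f,m)=\chi_\eps(g)\,Q(f)+\partial_tV\int_0^f\zeta_\eps(G(y,m))\,dy .
\end{equation}
Both $\Phi_\eps$ and the right-hand side are bounded by multiples of $M$. We may therefore integrate \eqref{Phi} over $[s,t]\times\T\times B$.

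We estimate the collision term. By symmetry and $\partial_z\chi_\eps\ge4/(1+2\eps)\ge2$,
\begin{align*}
\iint\chi_\eps(g)Q_1(f)&=-\frac12\iint\!\int_Bw_1(g-g')\big(\chi_\eps(g)-\chi_\eps(g')\big)d\sigma\\
&\le-\iint\!\int_Bw_1(g-g')^2d\sigma .
\end{align*}
Let $\alpha_\eps$ and $\beta_\eps$ be obtained by adding $\eps$ to each of the four factors of $\alpha$ and $\beta$. The symmetries of $\omega$ give
$$\iint\chi_\eps(g)Q_2(f)=-\frac14\iint\!\int_{B^3}w_2(\alpha-\beta)\log\frac{\alpha_\eps}{\beta_\eps}\,d\omega .$$
We have $\eps^4\le\alpha_\eps,\beta_\eps\le(1+\eps)^4$ and $|\alpha-\alpha_\eps|+|\beta-\beta_\eps|=O(\eps)$. Hence
$$(\alpha-\beta)\log\frac{\alpha_\eps}{\beta_\eps}\ge\frac{(\alpha_\eps-\beta_\eps)^2}{(1+\eps)^4}-O(\eps|\log\eps|)\ge(\alpha-\beta)^2-O(\eps|\log\eps|)$$
with absolute constants. Altogether, $\iint\chi_\eps(g)Q(f)\le-\D(f)+o(1)$ as $\eps\to0$, uniformly in time.

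We now let $\eps\to0$ in the remaining terms. On $(0,1)$ we have $0\le\zeta_\eps\le1$, $\zeta_\eps\to1$, and $|\chi_\eps|\le|\chi_0|$. Also $\chi_0(G(y,m))=\log\frac y{1-y}-\log m$. Thus $|\Phi_\eps(f,m)|\lesssim(1+|\E|)M$ and
$$\Phi_\eps(f,m)\to\Phi_0(f,m)=f\log f+(1-f)\log(1-f)-f\log m .$$
Dominated convergence yields
$$\Big[\iint\Phi_0(f,m)\Big]_s^t+\int_s^t\D(f)\,dt'\le\int_s^t\!\int_{\T}\rho\,\partial_tV\,dxdt'=\Big[\frac\kappa2\|\nabla_xU\|_2^2\Big]_s^t .$$
Finally, $\log m_\infty=\log m+\kappa(U-U_\infty)$. Up to additive terms independent of time, we therefore have
\begin{align*}
\mathrm H(f|f_\infty)&=\iint\Phi_0(f,m)-\kappa\int_{\T}\nabla_xU\cdot\nabla_x(U-U_\infty)\,dx+\frac\kappa2\|\nabla_x(U-U_\infty)\|_2^2\\
&=\iint\Phi_0(f,m)-\frac\kappa2\|\nabla_xU\|_2^2 .
\end{align*}
This proves \eqref{Hthm}.
\end{proof}

\begin{lemma}
Assume {\rm(A3)} and let $g^\perp:=g-\av g$. Then
\begin{equation}\label{micro}
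\|Q(f)\|^2\lesssim\sigma_+\D(f),\qquad\sigma_-\|g^\perp\|_M^2\lesssim\D(f).
\end{equation}
\end{lemma}

\begin{proof}
By (A2), $\int w_1d\sigma\lesssim\sigma_+M$ and $\int w_2d\omega\lesssim\sigma_+M$. For the second bound we use that $M\simeq1$ whenever $\omega\ne0$. The Cauchy--Schwarz inequality in \eqref{Qg} gives
$$|Q(f)|^2\lesssim\sigma_+M\Big(\int_Bw_1(g-g')^2d\sigma+\int_{B^3}w_2(\alpha-\beta)^2d\omega\Big).$$
Dividing by $M$ and integrating proves the first estimate. The second one follows from $w_1\gtrsim MM'$ and (A3) with $\varphi=g(t,x,\cdot)$.
\end{proof}

\section{Projection operator}

The inverse of the map $y\mapsto G(y,m)$ is
$$\Psi(a):=\frac{am}{1-a+am},\qquad a\in[0,1].$$
We project onto equilibria by averaging $g$, and not by matching the density of $f$:
$$\Pi f:=\Psi(\av g),\qquad\Pi_0f:=\Psi(\gamma),\qquad\gamma(t):=\int_{\T}\av g\,dx .$$
Thus $\Pi f$ is a local equilibrium, while $\Pi_0f$ is a Fermi--Dirac distribution in the potential $V(t)$ with a chemical potential independent of $x$. Neither needs to have the mass of $f$.

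\begin{lemma}\label{lem:proj}
We have $\gamma\simeq1$, $1-\gamma\simeq1$, and
\begin{equation}\label{proj}
\|f-\Pi f\|\lesssim\|g^\perp\|_M,\qquad\|f-\Pi_0f\|\lesssim\|g-\gamma\|_M,\qquad\|\partial_tV\|_2\lesssim\|g^\perp\|_M .
\end{equation}
\end{lemma}

\begin{proof}
For every $a\in[0,1]$ we have $N(g-a)=f(1-a+am)-am$, that is,
\begin{equation}\label{id}
f-\Psi(a)=\frac{N\,(g-a)}{1-a+am}.
\end{equation}
By \eqref{comp}, $gM\simeq f$ and $1-g\simeq1-f$. The first relation gives $\gamma\simeq\bar\rho$.

In case (B), the second relation gives $1-\gamma\simeq|B|-\bar\rho$. Moreover, $1-a+am\ge\min\{1,m\}\gtrsim1$ for every $a$. In case (P),
$$1-\av g\simeq\av{1-f}\ge\frac12\int_{\{LM\le1/2\}}M\,dk\gtrsim1,$$
and hence also $1-\gamma\gtrsim1$. In both cases the denominator in \eqref{id} is bounded below for $a=\av g$ and for $a=\gamma$. Since $N\simeq M$, the first two estimates in \eqref{proj} follow.

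For fixed $(t,x)$, $\Pi f$ is a function of $\E(k)$, with Gaussian decay in case (P). Thus $v\,\Pi f$ is a gradient in $k$ and has integral zero. It follows that $j=\int_Bv(f-\Pi f)dk$, and so $\|j\|_2\le\av{|v|^2}^{1/2}\|f-\Pi f\|$. Together with \eqref{ell} this proves the third estimate.
\end{proof}

The next lemma relies on the repulsive sign of the interaction.

\begin{lemma}
We have
\begin{equation}\label{equiv}
\|g-\gamma\|_M\simeq\|f-f_\infty\| .
\end{equation}
\end{lemma}

\begin{proof}
Let $u:=\log\frac\gamma{1-\gamma}-\kappa(U-U_\infty)$. Then $\Pi_0f=F(\E+V_\infty-\mu_\infty-u)$, and $|u|\lesssim1$ by Lemma \ref{lem:proj} and \eqref{ell}. The derivative of $F$ is $-F(1-F)$, so the mean value theorem gives
$$\Pi_0f-f_\infty=b\,u\qquad\text{with }b\simeq M .$$
Since $f$ and $f_\infty$ have the same mass, the Poisson equation gives
$$\iint(f-f_\infty)\,u=-\kappa\int_{\T}(\rho-\rho_\infty)(U-U_\infty)\,dx=-\kappa\|\nabla_x(U-U_\infty)\|_2^2\le0,$$
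where $\rho_\infty:=\int_Bf_\infty dk$. Consequently,
$$\|u\|_2^2\lesssim\iint(\Pi_0f-f_\infty)\,u\le\iint(\Pi_0f-f)\,u\le\|\Pi_0f-f\|\,\|u\|_2 .$$
Hence $\|\Pi_0f-f_\infty\|\lesssim\|u\|_2\lesssim\|f-\Pi_0f\|$. The triangle inequality and \eqref{proj} now give $\|f-f_\infty\|\lesssim\|g-\gamma\|_M$.

For the converse we use $f_\infty=(1-f_\infty)m_\infty$ to write
$$2N\big(g-\tfrac12\big)=f-(1-f)m=(1+m)(f-f_\infty)+(1-f_\infty)(m_\infty-m).$$
Here $|m-m_\infty|\lesssim M|U-U_\infty|$. The Poincar\'e and Cauchy--Schwarz inequalities give
\begin{equation}\label{UU}
\|U-U_\infty\|_2\le\|\nabla_x(U-U_\infty)\|_2\le\|\rho-\rho_\infty\|_2\le\|f-f_\infty\| .
\end{equation}
Thus $\|g-\frac12\|_M\lesssim\|f-f_\infty\|$. Finally, $\gamma$ is the mean of $g$ for the probability measure $M\,dkdx$, so $\|g-\gamma\|_M\le\|g-\frac12\|_M$.
\end{proof}

\section{Lyapunov functional}

Assume that $A$ is positive definite. We set
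$$r:=\av g-\gamma,\qquad J:=\av{vg}=\av{vg^\perp},\qquad\mathcal C(f):=\int_{\T}\nabla_x\phi\cdot J\,dx,$$
where $\phi$ is the solution of $-\mathrm{div}_x(A\nabla_x\phi)=r$ with mean zero. The two expressions for $J$ agree because $\av v=0$. The functional \eqref{E} is $\mathrm E=\mathrm H+\delta\,\mathcal C$. Fourier series, the Cauchy--Schwarz inequality and orthogonality give, respectively,
\begin{equation}\label{phi}
\|\phi\|_{H^2}\lesssim\|r\|_2,\qquad\|J\|_2\lesssim\|g^\perp\|_M,\qquad\|g-\gamma\|_M^2=\|r\|_2^2+\|g^\perp\|_M^2 .
\end{equation}

\begin{lemma}\label{lem:eq}
We have $\mathrm H(f|f_\infty)\simeq\|f-f_\infty\|^2$. Moreover, there is $\delta_1>0$, depending only on the quantities \eqref{dep}, such that for $0<\delta\le\delta_1$
$$\tfrac12\mathrm H(f|f_\infty)\le\mathrm E(f)\le\tfrac32\mathrm H(f|f_\infty).$$
\end{lemma}

\begin{proof}
Consider the first integrand in \eqref{H} as a function of $f$. It vanishes to second order at $f_\infty$. At any point $z$ between $f$ and $f_\infty$, its second derivative is $1/(z(1-z))\gtrsim1/M$. Hence the integrand is $\gtrsim(f-f_\infty)^2/M$. On the other hand, the inequality $\log z\le z-1$ bounds it above by
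$$\frac{(f-f_\infty)^2}{f_\infty(1-f_\infty)}\lesssim\frac{(f-f_\infty)^2}M .$$
The field energy is non-negative and is bounded by means of \eqref{UU}. This proves the first claim. By \eqref{phi} and \eqref{equiv}, $|\mathcal C(f)|\lesssim\|g-\gamma\|_M^2\lesssim\mathrm H(f|f_\infty)$, which proves the second.
\end{proof}

\begin{proposition}\label{prop}
Assume {\rm(A1)--(A3)} and that $A$ is positive definite. Then every $\K_L$-valued solution on $[0,T]$ with mass $\bar\rho\in(0,|B|)$ satisfies \eqref{decay} on $[0,T]$, with $\lambda$ as in \eqref{rate}. The constants $c$ and $\lambda_0$ depend only on the quantities \eqref{dep}.
\end{proposition}

\begin{proof}
Let $K:=\sigma_++1/\sigma_-$. For $\av\varphi=0$ the left-hand side of (A3) is at most $2\sigma_+\av{\varphi^2}$. Hence $\sigma_-\le2\sigma_+$, and so $K\ge1$. Put $X:=\|g^\perp\|_M+\|S\|_M$. By \eqref{geq} and \eqref{comp}, $\|S\|_M\lesssim\|Q(f)\|+\|\partial_tV\|_2$. Thus \eqref{micro} and \eqref{proj} give
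\begin{equation}\label{X}
X^2\lesssim K\,\D(f).
\end{equation}

Since $g$ and $S$ are bounded, we may test \eqref{geq} in $k$ with $M$ and with $vM$. We use $\nabla_kM=-vM$ and $\av{\nabla_k^2\E-v\otimes v}=0$, and obtain
\begin{align}
\partial_t\av g&=-\mathrm{div}_xJ+\nabla_xV\cdot J+\av S,\label{m0}\\
\partial_tJ&=-A\nabla_xr-\mathrm{div}_xP-R\,\nabla_xV+\av{vS}.\label{m1}
\end{align}
Here $P:=\av{v\otimes v\,g^\perp}$ and $R:=\av{(\nabla_k^2\E-v\otimes v)g^\perp}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{mom}
\|J\|_2+\|P\|_2+\|R\|_2+\|\av S\|_2+\|\av{vS}\|_2\lesssim X .
\end{equation}
The functions $r$ and $J$ are continuous in time with values in $L^2$. By \eqref{m0} and \eqref{m1} they are Lipschitz with values in $H^{-1}$. The bilinear form $(r,J)\mapsto\int_{\T}\nabla_x\phi\cdot J\,dx$ is bounded on $H^{-1}\times L^2$ and on $L^2\times H^{-1}$. Therefore $t\mapsto\mathcal C(f(t))$ is Lipschitz, and for almost every $t$
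$$\frac d{dt}\mathcal C(f)=\int_{\T}\partial_t\nabla_x\phi\cdot J\,dx+\int_{\T}\nabla_x\phi\cdot\partial_tJ\,dx .$$
The last integral is understood as the pairing of $H^1$ with $H^{-1}$.

\medskip\noindent\textbf{Step 1: The term containing $\partial_t\nabla_x\phi$.}
The derivative $\partial_tr$ equals the right-hand side of \eqref{m0} minus its mean. Since $|\nabla_xV|\lesssim1$,
$$\|\partial_t\nabla_x\phi\|_2\lesssim\|\partial_tr\|_{H^{-1}}\lesssim\|J\|_2+\|\av S\|_2 .$$
With \eqref{mom} we conclude that
\begin{equation}\label{s1}
\Big|\int_{\T}\partial_t\nabla_x\phi\cdot J\,dx\Big|\lesssim X^2 .
\end{equation}

\medskip\noindent\textbf{Step 2: The term containing $\partial_tJ$.}
We insert \eqref{m1}, integrate by parts, and use the equation for $\phi$. Then \eqref{phi} and \eqref{mom} give, with some $C\lesssim1$,
\begin{align}
\int_{\T}\nabla_x\phi\cdot\partial_tJ\,dx&=-\|r\|_2^2+\int_{\T}\Big(\nabla_x^2\phi:P-\nabla_x\phi\cdot R\,\nabla_xV+\nabla_x\phi\cdot\av{vS}\Big)dx\nonumber\\
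&\le-\|r\|_2^2+C\|r\|_2X\le-\frac12\|r\|_2^2+\frac{C^2}2X^2 .\label{s2}
\end{align}

\medskip\noindent\textbf{Step 3: Conclusion.}
By \eqref{phi}, $\|r\|_2^2\ge\|g-\gamma\|_M^2-X^2$. Combining this with \eqref{X}, \eqref{s1} and \eqref{s2}, we find $C_1>0$, depending only on the quantities \eqref{dep}, such that
$$\frac d{dt}\mathcal C(f)\le-\frac12\|g-\gamma\|_M^2+C_1K\,\D(f).$$
Choose $\delta:=\delta_0/K$ with $\delta_0:=\min\{\delta_1,1/C_1\}$. Then $\delta\le\delta_1$ and $\delta C_1K\le1$. By \eqref{equiv} and Lemma \ref{lem:eq}, $\mathrm E(f)\le C_2\|g-\gamma\|_M^2$ with $C_2\lesssim1$. Adding \eqref{Hthm}, we obtain for all $0\le s\le t\le T$
$$\mathrm E(f(t))-\mathrm E(f(s))\le-\frac\delta2\int_s^t\|g-\gamma\|_M^2\,dt'\le-2\lambda\int_s^t\mathrm E(f)\,dt',\qquad\lambda:=\frac{\delta_0}{4C_2K}.$$
This $\lambda$ has the form \eqref{rate}. The function $t\mapsto e^{2\lambda t}\mathrm E(f(t))$ is continuous and its distributional derivative is non-positive. Hence $\mathrm E(f(t))\le e^{-2\lambda t}\mathrm E(f_0)$, and Lemma \ref{lem:eq} gives both estimates in \eqref{decay}.
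\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
In case (B) every function with values in $[0,1]$ belongs to $\K_L$, with $L=1/\min M$. The time $\tau$ in Theorem \ref{exist} is thus the same for all data, and iteration gives a global solution. That theorem also gives uniqueness for $\kappa=0$. For the same reason Proposition \ref{prop} applies to every solution and every $T$, which proves (i).

For (ii), let $A\xi=0$ with $|\xi|=1$. Then $\av{(\xi\cdot v)^2}=0$, so $\xi\cdot v\equiv0$. Let $\eps\in(0,1)$. By Dirichlet's approximation theorem there are an integer $q\ge1$ and $\ell\in\mathbb Z^d$ with $|\ell-q\xi|\le\eps$. It follows that $\ell\ne0$ and $|\ell\cdot v|\le\eps|v|$. Let $a>0$ be the minimum of $\min\{f_\infty,1-f_\infty\}$ over $\T\times B$, and let $f$ be a solution with datum
$$f_0=f_\infty+a\cos(2\pi\ell\cdot x).$$
This datum has values in $[0,1]$ and mass $\bar\rho$. The function $y(t):=\int_{\T}(\rho-\rho_\infty)\cos(2\pi\ell\cdot x)dx$ satisfies $y(0)=a|B|/2$. By the continuity equation, $|dy/dt|\le2\pi\eps\int_B|v|dk$. Therefore
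$$\|f(t)-f_\infty\|\ge y(t)\ge\frac{a|B|}2-2\pi\eps\,t\int_B|v|\,dk .$$
Given $t$, we choose $\eps$ small and obtain (ii) with $\eta=a|B|/4$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{parab}}]
Since $f_0\le e^{\mu_2}M$, estimate \eqref{ell} gives
$$\|V_0\|_\infty\le R_0:=\|V_e\|_\infty+\kappa_0C_Re^{\mu_2}.$$
Set $\theta:=\mu_2+R_0$, $L:=e^{\theta+R_0+4}$ and $\tau:=(1+\kappa C_RL)^{-1}$. Then $f_0\le F(\E+V_0-\theta)$. Let $c$ and $\lambda$ be the constants of Proposition \ref{prop} for this $L$. We construct by induction a $\K_L$-valued solution on $[0,n\tau]$ which satisfies \eqref{barrier} and $\Theta(n\tau)\le1$. For $n=0$ there is nothing to prove.

Suppose that the solution has been constructed up to time $n\tau$. Then $\theta+\Theta(n\tau)\le\theta+1$ and $\min V(n\tau)\ge-R_0-1$. Hence $f(n\tau)$ satisfies \eqref{restart} with $\theta+\Theta(n\tau)$ in place of $\theta$. Theorem \ref{exist} extends $f$ to $[0,(n+1)\tau]$, with values in $\K_L$ and with \eqref{barrier}. By Proposition \ref{prop}, \eqref{decay} holds on this interval.

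Since $\int_Bvf_\infty dk=0$, we have $\|j\|_2\lesssim\|f-f_\infty\|$. Also $\|j\|_\infty\lesssim1$. Interpolation and \eqref{ell} give
$$\|\partial_tV\|_\infty\le\kappa C_R\|j\|_2^{2/p}\|j\|_\infty^{1-2/p}\lesssim\kappa\,\|f_0-f_\infty\|^{2/p}e^{-2\lambda t/p}.$$
Integrating in time, we find
$$\Theta((n+1)\tau)\le C_3\lambda^{-1}\kappa\,\|f_0-f_\infty\|^{2/p}\le C_3\eps_0,$$
where $C_3$ depends only on the quantities \eqref{dep}. The choice $\eps_0:=1/C_3$ closes the induction. We obtain a global solution satisfying \eqref{decay}. For $\kappa=0$ it is unique by Theorem \ref{exist}.
\end{proof}

\end{document}
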